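# Broad Infinity without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. B. Levy proved that his axiom scheme of Broad Infinity is equivalent to Mahlo's principle, assuming the weak choice principle WISC. We determine what Broad Infinity says with no choice at all. It holds exactly when every club class of ordinals has an initial segment that carries no ladder system. It follows that ZF + Broad Infinity is equiconsistent with ZFC + Mahlo's principle. From a Mahlo limit of strongly compact cardinals we then construct two models of ZF + Broad Infinity. In the first, every limit ordinal has cofinality ω. In the second, every successor cardinal is regular and every set lies in a Grothendieck universe, yet Mahlo's principle fails. These results answer all three of Levy's questions about Broad ZF.

## 1. Introduction

### 1.1 Known results

Put Begin = ∅ and Make(x,y) = {{x},{x,y}}. A *broad arity* is a class function F assigning a set F(x) to every x. Levy [11] introduced the following scheme.

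> **Broad Infinity (BI).** For every broad arity F there is a set Z containing Begin such that Make(x,y) ∈ Z whenever x ∈ Z and y : F(x) → Z.

The theory ZF + BI is called *Broad ZF*. A *club* will always be a closed unbounded class of limit ordinals. *Mahlo's principle* (MP) says that every club contains a regular ordinal. *Blass's axiom* [2] says that the regular ordinals are unbounded.

A *WISC* for a set K is a set $\mathcal A$ of K-indexed families of nonempty sets with the following property. For every family $(B_k)_{k\in K}$ of nonempty sets, there are $(A_k)_{k\in K}\in\mathcal A$ and a family of functions $f_k:A_k\to B_k$. The axiom WISC says that every set has a WISC.

Levy's main theorem is that **BI and MP are equivalent over ZF + WISC**. Without choice he proved that MP implies BI. He asked three questions [11, §15.2].

1. Can one show, from large cardinals, that Broad ZF does not prove the existence of an uncountable regular ordinal?
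2. Does Broad ZF + Blass's axiom prove MP?
3. Let H(F) be the least class that contains Begin and contains Make(x, ran y) whenever x ∈ H(F) and y : F(x) → H(F). Does Broad ZF prove that H(F) is always a set?

The independence in Question 1 is one of the three requirements that BI was designed to meet [11, §1.5].

The closest earlier results concern ZF without BI. Gitik [5] showed, from a proper class of strongly compact cardinals, that every limit ordinal can have cofinality ω. Adkisson and Ben-Neria [1] gave another such model, from choiceless large cardinals. Jech [8] proved in ZF that the hereditarily countable sets form a set, and Diener [4] and Holmes [6] extended this to other fixed bounds. I know of no earlier answer to any of the three questions.

### 1.2 New results

A *ladder* on a limit ordinal λ is a cofinal subset of λ of order type less than λ. Thus λ is regular exactly when it has no ladder. A *ladder system* on a set A of limit ordinals is a function assigning to each λ ∈ A a ladder on λ. We introduce the following scheme.

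> **Ladder Mahlo (LM).** For every club C there is an ordinal θ such that C ∩ θ carries no ladder system.

Clearly MP implies LM, and under the axiom of choice the converse holds.

**Theorem A.** *Over ZF the following schemes are equivalent.*

1. *BI.*
2. *LM.*
3. *H(F) is a set for every broad arity F.*
4. *For every club C there is θ such that, for every set of ordinals A, some member of C ∩ θ is regular in L[A].*

*The equivalence of (1)–(3) also holds over Levy's base theory with Powerset and Infinity, which allows urelements, non-well-founded sets and extra class predicates.*

BI implies Powerset and Infinity over the base theory [11, §7]. So Theorem A characterizes BI in the full generality of [11], with no choice hypothesis. It also answers Question 3 positively.

**Theorem B.** *Assume ZF + BI.*

1. *Every inner model of ZFC satisfies MP. In fact every club contains an ordinal that is regular in that model.*
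2. *If every regular cardinal has a WISC, then MP holds.*
3. *If MP fails, there is an inner model of ZFC with a Woodin cardinal, or one whose measurable cardinals meet every club.*

*Consequently, Broad ZF and ZFC + MP are equiconsistent and prove the same $\Pi^1_4$ sentences.*

Part (2) contains Levy's theorem over ZF. Its hypothesis follows from WISC, and also from choice for well-ordered families. By part (3), BI and MP are equivalent in ZF if there is no inner model with a measurable cardinal. In general they are not equivalent.

**Theorem C.** *Suppose that ZFC is consistent with a Mahlo cardinal that is a limit of strongly compact cardinals. Then each of the following is consistent with ZF + BI.*

1. *Every limit ordinal has cofinality ω.*
2. *Every successor aleph is regular, every set belongs to a Grothendieck universe, and MP fails for a club definable without parameters.*

Part (1) answers Question 1 positively, and part (2) answers Question 2 negatively.

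Sections 2 and 3 prove Theorems A and B. Sections 4–6 prove Theorem C, without assuming Gitik's theorem. Standard facts about forcing and symmetric extensions are taken from [9].

## 2. Proof of Theorem A

Write $A\le^*B$ if A is the image of a subset of B under a function. Let $\aleph^*(B)$ be the least ordinal that is not $\le^*B$. It exists by Powerset and Replacement. A set of ordinals that is $\le^*B$ has order type less than $\aleph^*(B)$.

For a limit ordinal λ, call B *λ-small* if $\aleph^*(B\times\mu)\le\lambda$ for all μ < λ. For a nonempty set $\mathcal L$ of ladders on λ, let $m(\mathcal L)$ be the union of those members of $\mathcal L$ that have least order type.

**Lemma 2.1.** *Let B be λ-small.*

*(a) A cofinal subset of λ that is $\le^*B$ is a ladder.*

*(b) If $\mathcal L\le^*B$ is a nonempty set of ladders on λ, then $m(\mathcal L)$ is a ladder on λ.*

*Proof.* Part (a) is the case μ = 1 of the definition.

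For (b), let μ < λ be the least order type of a member of $\mathcal L$. For $c\in\mathcal L$ of order type μ and ξ < μ, send (c,ξ) to the ξ-th element of c. This shows that $m(\mathcal L)\le^*\mathcal L\times\mu\le^*B\times\mu$. So $m(\mathcal L)$ has order type less than λ, and it is clearly cofinal. ∎

The use of order types to avoid choice goes back to Jech [8]. Carneiro [3] uses a related device in type theory, taking all definable cofinal maps at once instead of selecting one.

We treat statements (1) and (3) together. Let $y^\flat$ mean y in case (1), and ran y in case (3). Given F, put

$$\Phi(Z)=\{\mathrm{Begin}\}\cup\{\mathrm{Make}(x,y^\flat): x\in Z,\ y:F(x)\to Z\}.$$

By Powerset, Φ takes sets to sets. Define

$$Z_\beta=\bigcup_{\gamma<\beta}\Phi(Z_\gamma),\qquad Z_\infty=\bigcup_\beta Z_\beta .$$

By Replacement $Z_\infty$ is closed under Φ, and by induction it is contained in every class closed under Φ. So each of (1) and (3) says that the corresponding $Z_\infty$ is always a set.

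For $t\in Z_\infty$, let ρ(t) be the least γ with $t\in\Phi(Z_\gamma)$. Thus $Z_\beta=\{t:\rho(t)<\beta\}$. If $t=\mathrm{Make}(x,y^\flat)$, call x the *head* of t and the members of ran y its *entries*. These are determined by t and have smaller ρ-value than t. The set of entries is $\le^*F(x)$.

### LM implies (1) and (3)

Put $D_\beta=\bigcup\{F(x):x\in Z_\beta\}$. Let C be the club of limit ordinals closed under $\beta\mapsto\aleph^*(D_\beta\times\beta)$. If λ ∈ C and ρ(x) < λ, then F(x) is λ-small.

For λ ∈ C and $t\in Z_\infty$ with ρ(t) ≥ λ, we define a ladder ℓ(t,λ) on λ by recursion on ρ(t). Such a t is not Begin. Let x be its head.

* **Case 1: ρ(x) ≥ λ.** Put ℓ(t,λ) = ℓ(x,λ).

* **Case 2: ρ(x) < λ, and ρ(s) < λ for every entry s.** Put
$$\ell(t,\lambda)=\{\rho(s):s\text{ an entry of }t\}.$$
This set is cofinal in λ. Otherwise the head and all entries would lie in some $Z_\gamma$ with γ < λ, giving ρ(t) ≤ γ. It is a ladder by Lemma 2.1(a), with B = F(x).

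* **Case 3: ρ(x) < λ, and ρ(s) ≥ λ for some entry s.** Put
$$\ell(t,\lambda)=m\big(\{\ell(s,\lambda):s\text{ an entry of }t,\ \rho(s)\ge\lambda\}\big).$$
This is a ladder by Lemma 2.1(b), with B = F(x).

The definition is uniform in λ and involves no choices. By LM, fix θ such that C ∩ θ has no ladder system. If some t had ρ(t) ≥ θ, then λ ↦ ℓ(t,λ) would be one. Hence $Z_\infty=Z_\theta$ is a set.

### Each of (1) and (3) implies LM

Let C be a club. For a pure well-founded set x, let F(x) be the least member of C above rank(x). For any other x, let F(x) = ∅. By hypothesis $Z_\infty$ is a set. Its members are pure and well-founded, so some ordinal θ exceeds all their ranks.

Suppose that ℓ is a ladder system on C ∩ (θ+1). By recursion on β ≤ θ we define $t_\beta\in Z_\infty$ of rank at least β. At β = θ this is a contradiction.

Put $t_0=\mathrm{Begin}$. For β > 0, define γ < β and c ⊆ β as follows.

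* If β ∉ C, let c = β and γ = sup(C ∩ β). Then γ < β because C is closed. No member of C lies in (γ,β], so $F(t_\gamma)>\beta$.
* If β ∈ C, let c = ℓ(β) and γ = otp(c). Then $F(t_\gamma)>\gamma$.

In both cases $\mathrm{otp}(c)<F(t_\gamma)$ and $\sup\{\xi+1:\xi\in c\}=\beta$. Let $y:F(t_\gamma)\to Z_\infty$ list the $t_\xi$ for ξ ∈ c in order, and take the value Begin thereafter. Put $t_\beta=\mathrm{Make}(t_\gamma,y^\flat)$. Its rank exceeds that of $t_\xi$ for every ξ ∈ c, so it is at least β.

### LM is equivalent to (4)

A ladder system on C ∩ θ can be coded by a set of ordinals A, and then every member of C ∩ θ is singular in L[A]. Conversely, if every member of C ∩ θ is singular in L[A], the canonical well-order of L[A] selects a ladder on each. This proves Theorem A. ∎

## 3. Proof of Theorem B

By Theorem A we may use LM.

**Part (1).** Let M be an inner model of ZFC and C a club. For each θ, M contains a ladder system on the set of limit ordinals below θ that are singular in M. If all members of C were singular in M, the restrictions of these systems would contradict LM. Every club of M is a club of V, so M satisfies MP.

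In particular, Broad ZF proves that L[r] satisfies ZFC + MP for every real r. Conversely, ZFC + MP proves LM and hence BI. This gives equiconsistency.

Suppose ZFC + MP proves ∀r ψ(r), where ψ is $\Sigma^1_3$. Then Broad ZF proves that ψ(r) holds in L[r] for every r. By Shoenfield absoluteness ψ(r) holds in V. So the two theories have the same $\Pi^1_4$ consequences.

**Part (2).** For regular μ, let w(μ) be the least β such that μ has a WISC whose families consist of subsets of $V_\beta$. Put w(μ) = 0 for other μ. Given a club C, shrink it so that its members are closed under w and under $\beta\mapsto\aleph^*(V_\beta\times\beta)$. Then $V_\beta$ is λ-small whenever β < λ ∈ C.

Let θ be least such that C ∩ θ has no ladder system. If C ∩ θ has a largest element λ, then C ∩ λ has a ladder system, so λ is regular and we are done. Otherwise minimality gives θ = sup(C ∩ θ) ∈ C. We show that θ is regular.

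Suppose μ = cf(θ) < θ. Let $(\theta_k)_{k<\mu}$ be increasing and cofinal in θ, and put β = w(μ) < θ. The set $B_k$ of ladder systems on $C\cap\theta_k$ is nonempty. So there is a family of functions $f_k:A_k\to B_k$ with $\emptyset\ne A_k\subseteq V_\beta$.

For λ ∈ C ∩ (β,θ), take the least k with $\lambda<\theta_k$ and put

$$\ell(\lambda)=m(\{f_k(u)(\lambda):u\in A_k\}).$$

This is a ladder by Lemma 2.1. By minimality of θ there is also a ladder system on C ∩ (β+1). Together they give one on C ∩ θ, a contradiction.

**Part (3).** We use three published results.

* (Vopěnka; see [9].) Every set of ordinals belongs to an inner model that is a set-generic extension of HOD.
* (Jensen–Steel [10].) In ZFC, if there is no inner model with a Woodin cardinal, then the core model K exists, is an inner model of ZFC, and is unchanged by set forcing.
* (Mitchell–Schimmerling [12].) Under the same hypothesis, a singular cardinal that is regular in K is measurable in K.

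Suppose there is no inner model with a Woodin cardinal, and let K be the core model of HOD. Let C be a club of singular ordinals and D any club. By part (1), some uncountable cardinal λ ∈ C ∩ D is regular in HOD, and hence in K.

Take a ladder on λ and a set-generic extension HOD[g] ⊆ V containing it. In HOD[g], λ is a singular cardinal and the core model is K. So λ is measurable in K. ∎

## 4. The forcing

Gitik's construction is carried out over a ground model with no regular limit of strongly compact cardinals (see the account in [7]). Such a ground model fails MP. Theorem B(1) indicates that we must instead allow stationarily many such limits and singularize them too.

From Gitik [5] we take the idea of letting one generic sequence determine the completeness of the ultrafilters used for another. Finite systems of Prikry forcings on tensor products also appear in [1]. We combine these ideas with two further devices. At a regular limit of strongly compact cardinals, the generic sequence determines its own ultrafilters. To obtain symmetry, we add densely ordered copies of each sequence and permute them, as in Mostowski's ordered model (see [9]).

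### 4.1 Ultrafilters

Work in V ⊨ ZFC. Let Ω be a Mahlo cardinal that is a limit of strongly compact cardinals. Define:

* S, the set consisting of ω and the strongly compact cardinals below Ω;
* $\gamma^*$, the least member of S above γ, for γ < Ω;
* E, the set of regular limit points of S below Ω.

The set E is stationary in Ω. Also,

$$\gamma<\nu\in E\ \Longrightarrow\ \gamma^*<\nu. \tag{4.1}$$

For κ ∈ S and regular α with κ ≤ α < Ω, fix a κ-complete ultrafilter U(α,κ) on α containing all tails of α. It exists because the tail filter is κ-complete and κ is strongly compact or ω.

For each infinite regular α < Ω we fix an infinite regular δ(α) ≤ α and a nondecreasing function $e_\alpha:\delta(\alpha)\to S\cap(\alpha+1)$.

* If S ∩ (α+1) has a largest element, let δ(α) = α and let $e_\alpha$ be constant with that value.
* Otherwise, let δ(α) = cf(sup(S ∩ α)) and let $e_\alpha$ be increasing and cofinal in S ∩ α.

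In both cases,

$$\kappa\in S,\ \kappa\le\alpha\ \Longrightarrow\ e_\alpha(\xi)\ge\kappa\text{ for all sufficiently large }\xi<\delta(\alpha). \tag{4.2}$$

Note that δ(α) = α for α ∈ E.

Fix a set R of infinite regular cardinals below Ω that is closed under δ. Its members will be given cofinality ω. In the applications, R is either the set of all infinite regular cardinals below Ω, or E.

### 4.2 Coordinates

A *coordinate* is a nonempty finite sequence

$$i=\langle(\alpha_0,q_0),\dots,(\alpha_k,q_k)\rangle,$$

where $q_j\in\mathbb Q$, the cardinals $\alpha_0<\dots<\alpha_k$ lie in R, $\delta(\alpha_0)=\alpha_0$, and $\delta(\alpha_{j+1})=\alpha_j$ for j < k.

Its *type* is $\mathrm{tp}(i)=\alpha_k$. Its *guide* $i^-$ is i itself if k = 0, and is i with its last entry deleted otherwise. Thus $\mathrm{tp}(i^-)=\delta(\mathrm{tp}(i))$. Every α ∈ R occurs as a type, since iterating δ reaches a fixed point in finitely many steps.

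Let I be the set of coordinates, ordered lexicographically. Put $I_\gamma=\{i\in I:\mathrm{tp}(i)<\gamma\}$. A *support* is a finite subset of I closed under guides, or equivalently under nonempty initial segments. If b is a support, so is $b\cap I_\gamma$.

Let Γ be the group of permutations of I given recursively by

$$\pi(u^\frown(\alpha,q))=\pi(u)^\frown(\alpha,h_{u,\alpha}(q)),\qquad \pi(\emptyset)=\emptyset,$$

where the $h_{u,\alpha}$ are arbitrary order automorphisms of ℚ. These permutations preserve types, guides and the order of I. Write fix(a) for the pointwise stabilizer of a.

**Lemma 4.1.** *If a, b, c are supports with a ⊆ b ∩ c, then πb ∩ c = a for some π ∈ fix(a).*

*Proof.* For u ∈ a ∪ {∅} and α ∈ R, choose $h_{u,\alpha}$ so that:

* it fixes every q with $u^\frown(\alpha,q)\in a$;
* it sends every q with $u^\frown(\alpha,q)\in b\setminus a$ to some q′ with $u^\frown(\alpha,q')\notin c$.

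This is possible because only finitely many rationals are involved. Let the other $h_{u,\alpha}$ be identities. The resulting π fixes a pointwise.

If i ∈ b ∖ a, let j be its shortest nonempty initial segment outside a. Then πj ∉ c. Since c is closed under nonempty initial segments, πi ∉ c. ∎

### 4.3 Conditions

For finite d ⊆ I put $X_d=\prod_{i\in d}\mathrm{tp}(i)$. Its elements are called *rows*. For a support b, a row $x\in X_b$ and i ∈ b, put

$$U_i(x)=U\big(\mathrm{tp}(i),\ e_{\mathrm{tp}(i)}(x(i^-))\big).$$

For $d=\{i_1<\dots<i_n\}\subseteq b$, let $W_d(x)$ be the tensor product of the ultrafilters $U_i(x)$ for i ∈ d. That is, $A\subseteq X_d$ belongs to $W_d(x)$ if and only if

$$(\forall^{U_{i_1}(x)}\xi_1)\cdots(\forall^{U_{i_n}(x)}\xi_n)\quad(\xi_1,\dots,\xi_n)\in A,$$

where $\forall^U$ means "for U-almost all". This is an ultrafilter on $X_d$, the trivial one if d is empty. It has the following properties.

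* **(W1)** For d′ ⊆ d, restriction of rows projects $W_d(x)$ onto $W_{d'}(x)$. Indeed, no $U_i(x)$ depends on a quantified variable, so unused quantifiers can be deleted.
* **(W2)** If a ⊆ b is a support, then $W_a(x)=W_a(x|a)$.
* **(W3)** If $U_i(x)$ is κ-complete for every i ∈ d, so is $W_d(x)$.

For a sequence t of rows, t|a denotes restriction of every row to a, while t↾n denotes the first n rows. If two sequences have equal length and agree on their common coordinates, t ∪ t′ denotes their row-by-row union. For finite nonempty t, write $W_d(t)$ for $W_d(x)$, where x is the last row of t.

A *condition* is a triple $p=(a_p,s_p,T_p)=(a,s,T)$ such that:

* a is a support, and the *stem* s is a nonempty member of $X_a^{<\omega}$;
* $T\subseteq X_a^{<\omega}$ contains s, consists of extensions of s, and is closed under initial segments of length at least |s|;
* $\{x:t^\frown x\in T\}\in W_a(t)$ for every t ∈ T.

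Put q ≤ p if $a_q\supseteq a_p$ and $t|a_p\in T_p$ for all $t\in T_q$. Call this partial order P. Let $P_a$ be the set of conditions with support exactly a, and $P^\gamma$ the set of conditions with support contained in $I_\gamma$. The group Γ acts on P by automorphisms, by relabelling coordinates.

For $t\in T_p$, let $p_t\le p$ have stem t and tree $\{u\in T_p:u\text{ extends }t\}$. For a support $a\subseteq a_p$, put

$$p|a=(a,\ s_p|a,\ \{t|a:t\in T_p\}).$$

By (W1) and (W2) this is a condition, and p ≤ p|a.

**Lemma 4.2.**

*(a) Two conditions are compatible if their stems have equal length and agree on their common coordinates.*

*(b) Every condition has an extension with any prescribed larger support.*

*(c) If q ≤ p|a and $a_q\cap a_p=a$, then p and q are compatible.*

*(d) Every dense subset of $P_a$ is predense in P.*

*(e) P has the Ω-chain condition.*

*Proof.* (a) Given p and q, use the support $a_p\cup a_q$ and the stem $s_p\cup s_q$. Take the tree of all extensions t of this stem with $t|a_p\in T_p$ and $t|a_q\in T_q$. By (W1) and (W2), each successor set is an intersection of two large sets.

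(b) Fill in the new coordinates of the stem arbitrarily, and take all extensions t of the new stem with $t|a_p\in T_p$.

(c) There is $t\in T_p$ with $t|a=s_q|a$. Apply (a) to $p_t$ and q.

(d) Given p, we may assume $a\subseteq a_p$ by (b). Choose q ≤ p|a in the dense set and apply (c).

(e) Among any Ω conditions, there are Ω whose supports form a Δ-system, say with root a. Since $|X_a^{<\omega}|<\Omega$, two of their stems have the same restriction to a, and in particular the same length. Apply (a). ∎

### 4.4 The symmetric extension

Say that a support a *supports* a name $\dot x$ if $\pi\dot x=\dot x$ for all π ∈ fix(a). Say that it supports a sentence of the forcing language if it supports every name in that sentence. The groups fix(a) generate a normal filter of subgroups of Γ. Let HS be the corresponding class of hereditarily symmetric names.

Let G be P-generic over V and put $N=\{\dot x^G:\dot x\in\mathrm{HS}\}$. Then N is a transitive model of ZF and V ⊆ N ⊆ V[G]. Below, "forces" and "true" always refer to V[G].

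For a support a, let $g_a\in X_a^\omega$ be the sequence that extends $s_p|a$ for all p ∈ G with $a\subseteq a_p$. Its canonical name $\dot g_a$ is in HS and is supported by a. We have $g_b|a=g_a$ for a ⊆ b. If $p\in G\cap P_a$, then $g_a{\restriction}n\in T_p$ for all $n\ge|s_p|$, because G contains extensions of p with arbitrarily long stems.

All the ultrafilters $U_i(x)$ contain the tails. So, by density, $\{g_a(n)(i):n<\omega\}$ is cofinal in tp(i) for every i ∈ a. Hence

$$\text{every member of }R\text{ has cofinality }\omega\text{ in }N. \tag{4.3}$$

If a supports φ, let Σ(φ,a) be the set of stems of conditions in $P_a$ that force φ.

**Lemma 4.3.** *Suppose a supports φ.*

*(a) If φ is true, some condition in $G\cap P_a$ forces it.*

*(b) φ is true if and only if $g_a{\restriction}n\in\Sigma(\varphi,a)$ for all sufficiently large n.*

*Proof.* (a) Take p ∈ G forcing φ, with $a\subseteq a_p$. Then p|a ∈ G, and we show that p|a forces φ.

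Suppose that q ≤ p|a forces ¬φ. By Lemma 4.1, choose π ∈ fix(a) with $\pi a_p\cap a_q=a$. Then πp forces φ, and (πp)|a = p|a. By Lemma 4.2(c), πp and q are compatible, a contradiction.

(b) Suppose φ is true, and let $p\in G\cap P_a$ force it. For $n\ge|s_p|$, the condition $p_{g_a\restriction n}$ shows that $g_a{\restriction}n\in\Sigma(\varphi,a)$. If φ is false, the same argument applies to ¬φ. The sets Σ(φ,a) and Σ(¬φ,a) are disjoint by Lemma 4.2(a). ∎

## 5. Eliminating coordinates of large type

The main step shows that, for a family of fewer than κ sentences, the coordinates of type at least κ can be eliminated simultaneously.

**Lemma 5.1.** *Let κ < Ω be strongly compact, let b be a support, and put $a=b\cap I_\kappa$. Let f ∈ V be a function on $X_b^{<\omega}$ with fewer than κ values. Then the conditions p satisfying*

$$t,t'\in T_p,\quad t|a=t'|a\quad\Longrightarrow\quad f(t)=f(t')$$

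*are dense in $P_b$.*

*Proof.* Put d = b ∖ a, and let (b,s,T) be a condition.

For i ∈ d, use (4.2) to choose $\xi_i<\mathrm{tp}(i^-)$ with $e_{\mathrm{tp}(i)}(\xi_i)\ge\kappa$. The set

$$Q=\{x\in X_b: x(i^-)\ge\xi_i\text{ for all }i\in d\}$$

belongs to every $W_b(t)$. Shrink T so that all rows beyond the stem lie in Q, and then lengthen the stem by one row. The last row of every node now lies in Q. By (W3), we may therefore assume that $W_d(t)$ is κ-complete for every t ∈ T.

Fix $v\in X_a^{<\omega}$. For those t ∈ T such that t|a is an initial segment of v, define $f_v(t)\in\mathrm{ran}\,f$ by downward recursion on |t|. At sequences outside T, give $f_v$ a fixed default value in ran f.

* If |t| = |v|, put $f_v(t)=f(t)$.
* If |t| = n < |v|, consider the function $z\mapsto f_v\big(t^\frown(v(n)\cup z)\big)$ on $X_d$. By κ-completeness it is constant on a set in $W_d(t)$. Let $f_v(t)$ be that constant value.

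For t ∈ T of length n, let $H_t$ be the set of $z\in X_d$ such that

$$f_v\big(t^\frown(v(n)\cup z)\big)=f_v(t)\quad\text{for every }v\in X_a^{<\omega}\text{ properly extending }t|a.$$

Since $|X_a^{<\omega}|<\kappa$, we have $H_t\in W_d(t)$. Put

$$T'=\{t\in T:\ t(n)|d\in H_{t\restriction n}\text{ whenever }|s|\le n<|t|\}.$$

By (W1), (b,s,T′) is a condition. If t ∈ T′ and v = t|a, then

$$f(t)=f_v(t)=f_v\big(t{\restriction}(|t|-1)\big)=\dots=f_v(s).$$

The last value depends only on t|a. ∎

**Lemma 5.2.** *Let κ, b and a be as in Lemma 5.1. Let $\langle(\varphi_j,c_j):j\in\Lambda\rangle\in V$, where |Λ| < κ, each $c_j$ is a support with $a\subseteq c_j\subseteq I_\kappa$, and $b\cup c_j$ supports the sentence $\varphi_j$. Then there are $p\in G\cap P_b$ and $\langle B_j:j\in\Lambda\rangle\in V$ such that, for every j, p forces*

$$\varphi_j\iff \dot g_{c_j}{\restriction}n\in\check B_j\text{ for all sufficiently large }n.$$

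*Proof.* Note that $b\cap c_j=a$. For $t\in X_b^{<\omega}$ put

$$f(t)=\big\{(j,v):\ j\in\Lambda,\ v\in X_{c_j}^{|t|},\ v|a=t|a,\ v\cup t\in\Sigma(\varphi_j,b\cup c_j)\big\}.$$

Each f(t) is a subset of $\{(j,v):j\in\Lambda,\ v\in X_{c_j}^{<\omega}\}$. As κ is inaccessible, this set has fewer than κ subsets. By Lemmas 5.1 and 4.2(d), there is $p\in G\cap P_b$ such that, for $t\in T_p$, the value f(t) depends only on t|a. Put

$$B_j=\{v:(j,v)\in f(t')\text{ for some }t'\in T_p\}.$$

Consider any generic filter containing p, and let $n\ge|s_p|$. Put $t=g_b{\restriction}n\in T_p$ and $v=g_{c_j}{\restriction}n$. If (j,v) ∈ f(t′) with $t'\in T_p$, then t′|a = v|a = t|a, so f(t′) = f(t). Therefore

$$v\in B_j\iff(j,v)\in f(t)\iff g_{b\cup c_j}{\restriction}n\in\Sigma(\varphi_j,b\cup c_j).$$

Now apply Lemma 4.3(b). ∎

### 5.1 Bounding the cumulative hierarchy

In V, define Γ-invariant sets $Y_\beta\subseteq\mathrm{HS}$ of size less than Ω, for β < Ω. Put $Y_0=\emptyset$ and take unions at limits.

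Given $Y_\beta$, let $\kappa_\beta$ be the least strongly compact cardinal such that $|Y_\beta|<\kappa_\beta$ and every name in $Y_\beta$ has a support contained in $I_{\kappa_\beta}$. Since Ω is a regular limit of strongly compact cardinals, $\kappa_\beta<\Omega$. Put

$$Y_{\beta+1}=\{\dot z\in\mathrm{HS}:\dot z\subseteq Y_\beta\times P^{\kappa_\beta}\}.$$

This set is Γ-invariant. All the sizes stay below Ω because Ω is inaccessible. For a set Y of names, write $Y^G=\{y^G:y\in Y\}$.

**Lemma 5.3.** *$V_\beta^N\subseteq Y_\beta^G$ for every β < Ω.*

*Proof.* We use induction on β. Only the successor step needs an argument. Let $x\in V_{\beta+1}^N$, so $x\subseteq Y_\beta^G$. Choose a name $\dot x\in\mathrm{HS}$ for x, with support b, and put $\kappa=\kappa_\beta$.

In V, choose for each $y\in Y_\beta$ a support $c_y$ of y with $b\cap I_\kappa\subseteq c_y\subseteq I_\kappa$. Apply Lemma 5.2 to the sentences $y\in\dot x$, obtaining $p\in G\cap P_b$ and sets $B_y$. Define

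$$\dot z=\{(y,r)\in Y_\beta\times P^\kappa:\text{ every common extension of }p\text{ and }r\text{ forces }y\in\dot x\}.$$

Every π ∈ fix(b) fixes p and $\dot x$, and preserves $Y_\beta$ and $P^\kappa$. So b supports $\dot z$, and $\dot z\in Y_{\beta+1}$. Since p ∈ G, we have $\dot z^G\subseteq x$.

Conversely, suppose $y\in Y_\beta$ and $y^G\in x$. The sentence "$\dot g_{c_y}{\restriction}n\in\check B_y$ for all sufficiently large n" is then true, and it is supported by $c_y$. By Lemma 4.3(a), some $r\in G\cap P_{c_y}$ forces it. By the choice of p, we have $(y,r)\in\dot z$. Hence $\dot z^G=x$. ∎

### 5.2 Ladders in N

**Lemma 5.4.** *Let μ < Ω be an uncountable regular cardinal of V. Let Y ∈ V be a set of fewer than μ names in HS, each with a support contained in $I_\mu$. Let f be a function from a subset of $Y^G$ to μ. Suppose f has a name $\dot f\in\mathrm{HS}$ with a support b that contains no coordinate of type in $[\mu,\mu^*)$. Then f is bounded in μ.*

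*Proof.* Put $\kappa=\mu^*$. Then $b\cap I_\kappa\subseteq I_\mu$. In V, choose for each y ∈ Y a support $c_y$ of y with $b\cap I_\kappa\subseteq c_y\subseteq I_\mu$.

Apply Lemma 5.2 to the sentences "$\dot f(y)=\check\zeta$", for y ∈ Y and ζ < μ, obtaining sets $B_{y,\zeta}$. Let $\psi_{y,\zeta}$ be the sentence

> ζ is the least ordinal below μ such that $\dot g_{c_y}{\restriction}n\in\check B_{y,\zeta}$ for all sufficiently large n.

It is supported by $c_y$, and it is true whenever $f(y^G)=\zeta$. By Lemma 4.3(a), the range of f is therefore contained in the ground model set

$$O=\bigcup_{y\in Y}\{\zeta<\mu:\Sigma(\psi_{y,\zeta},c_y)\ne\emptyset\}.$$

For fixed y the sentences $\psi_{y,\zeta}$ are mutually exclusive. So the sets $\Sigma(\psi_{y,\zeta},c_y)$ are pairwise disjoint, by Lemma 4.2(a). They are subsets of $X_{c_y}^{<\omega}$, which has size less than μ in V. Thus O is a union of fewer than μ sets of size less than μ in V, and so it is bounded in μ. ∎

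**Corollary 5.5.**

*(a) If μ < Ω is uncountable and regular in V, and $R\cap[\mu,\mu^*)=\emptyset$, then μ is regular in N.*

*(b) The domain of any ladder system in N contains only finitely many members of E.*

*Proof.* (a) Apply Lemma 5.4 to a function f : γ → μ in N, where γ < μ, using $Y=\{\check\xi:\xi<\gamma\}$.

(b) Let ℓ be a ladder system with a name $\dot\ell\in\mathrm{HS}$ supported by b, and let μ ∈ E ∩ dom ℓ. The increasing enumeration of ℓ(μ) has the name

$$\big\{\big((\xi,\zeta)^{\vee},p\big):\ \xi,\zeta<\mu,\ p\text{ forces that }\check\zeta\text{ is the }\check\xi\text{-th element of }\dot\ell(\check\mu)\big\},$$

where $(\xi,\zeta)^\vee$ is the check name of the pair. This name is in HS and is supported by the same b.

The enumeration has domain less than μ and is unbounded in μ. By Lemma 5.4, b contains a coordinate of type in $[\mu,\mu^*)$. By (4.1), these intervals are pairwise disjoint for μ ∈ E. Since b is finite, there are only finitely many such μ. ∎

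## 6. Proof of Theorem C

Put $M=V_\Omega^N$.

**Proposition 6.1.** *M satisfies ZF + BI, even when arbitrary subsets of M lying in N are allowed as predicates in the schemes.*

*Proof.* By the Ω-chain condition, Ω is regular in V[G], and every club subset of Ω in V[G] contains one from V.

Since N satisfies ZF and Ω is a limit ordinal above ω, M satisfies all axioms of ZF except possibly Replacement. By Lemma 5.3, each A ∈ M has size less than Ω in V[G]. So the ranks of the values of any function A → M in N are bounded below Ω, and its range belongs to M. This proves Replacement.

Let C ∈ N be a club subset of Ω. It contains a club from V, and E is stationary in V. So C ∩ E ∩ θ is infinite for some θ < Ω. By Corollary 5.5(b), N has no ladder system on C ∩ θ. Thus M satisfies LM. By Theorem A it satisfies BI. ∎

### The first model

Let R be the set of all infinite regular cardinals below Ω. The V-cofinality of every limit ordinal below Ω lies in R. By (4.3), every such ordinal has a cofinal ω-sequence in N, and this sequence belongs to M. With Proposition 6.1, this proves Theorem C(1).

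### The second model

Let R = E.

**Regular cardinals.** Let μ < Ω be uncountable and regular in V, with μ ∉ E. By (4.1), $E\cap[\mu,\mu^*)=\emptyset$. So μ is regular in M by Corollary 5.5(a). Together with (4.3), this gives:

$$\text{the regular ordinals of }M\text{ are exactly the }V\text{-regular ordinals in }\Omega\setminus E. \tag{6.1}$$

The members of E are limit cardinals, so every successor aleph of V below Ω is regular in M. Hence V and M have the same alephs below Ω, and every successor aleph of M is regular. In particular Blass's axiom holds.

**Grothendieck universes.** Let ω ≤ γ < Ω and put $\kappa=\gamma^*$. We show that $V_\kappa^N$ is a Grothendieck universe in M. This suffices, since such κ are unbounded in Ω.

By two applications of (4.1), $E\cap(\gamma,\kappa^*)=\emptyset$. In particular every coordinate in $I_\kappa$ has type at most γ, so $|P^\kappa|<\kappa$ in V.

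We claim, by induction on β < κ, that $|Y_\beta|<\kappa$ and that every name in $Y_\beta$ has a support contained in $I_\kappa$. Limit stages follow from the regularity of κ. If the claim holds at β, then $\kappa_\beta\le\kappa$. So every $\dot z\in Y_{\beta+1}$ is a subset of $Y_\beta\times P^\kappa$, which gives $|Y_{\beta+1}|<\kappa$.

Let b support such a $\dot z$, and let $\pi\in\mathrm{fix}(b\cap I_\kappa)$. Since δ is the identity on E, all coordinates have length one. So the permutation π′ that agrees with π on $I_\kappa$ and is the identity elsewhere belongs to Γ. It fixes b pointwise, and it acts as π does on $Y_\beta$ and on $P^\kappa$. Thus $\pi\dot z=\pi'\dot z=\dot z$. So $b\cap I_\kappa$ supports $\dot z$, and the claim follows.

Now let $A\in V_\kappa^N$ and let $u:A\to V_\kappa^N$ belong to N. By Lemma 5.3, $A\subseteq Y_\beta^G$ for some β < κ. No coordinate has type in $[\kappa,\kappa^*)$. By the claim, Lemma 5.4 applies with μ = κ to the function x ↦ rank(u(x)). Hence $\mathrm{ran}\,u\in V_\kappa^N$. The other closure properties of a universe hold because κ is a limit ordinal above ω.

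**Failure of Mahlo's principle.** In M, define

$$J(\gamma)=\text{the least }\theta\text{ such that the set of singular limit ordinals in }(\gamma,\theta)\text{ carries no ladder system}.$$

This definition has no parameters. The value J(γ) always exists. Indeed, the members of E are singular in M, so by Corollary 5.5(b) any θ for which E ∩ (γ,θ) is infinite has the stated property.

By (4.1), the interval $(\gamma,\gamma^*)$ contains no member of E. By (6.1), the limit ordinals in this interval that are singular in M are already singular in V. They therefore carry a ladder system in V, which belongs to M. Hence $J(\gamma)>\gamma^*$.

Let C be the club of limit ordinals of M closed under J. Since $J(\gamma)>\gamma^*$ for all γ, every λ ∈ C is a limit point of S. So λ is either singular in V or a member of E. In both cases it is singular in M. Thus C is a club, definable in M without parameters, with no regular member. This proves Theorem C(2). ∎

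## 7. Concluding remarks

Over ZF, Levy's Wide Set Generation is equivalent to Blass's axiom, and his Broad Set Generation is equivalent to MP [11]. Under the hypothesis of Theorem C, therefore, BI does not imply Wide Set Generation, and the two together do not imply Broad Set Generation.

The first model has no Grothendieck universe containing ω, since the ordinals of such a universe would form an uncountable regular ordinal. It nevertheless has all the Tarski-style universes that Levy derives from BI.

We have not determined the exact consistency strength of ZF + BI with a failure of MP. Theorem B(3) gives a lower bound and Theorem C an upper bound.

## References

1. W. Adkisson and O. Ben-Neria, *On the strength of ultrafilters above choiceless large cardinals and their Prikry forcings*, arXiv:2511.07622.
2. A. Blass, *Words, free algebras, and coequalizers*, Fund. Math. 117 (1983).
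3. M. Carneiro, *CIC + EM ⊢ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice*, arXiv:2609.23143.
4. K.-H. Diener, *On the transitive hull of a κ-narrow relation*, Z. Math. Logik Grundlag. Math. 38 (1992).
5. M. Gitik, *All uncountable cardinals can be singular*, Israel J. Math. 35 (1980), 61–88.
6. M. R. Holmes, *On hereditarily small sets in ZF*, Math. Log. Quart. 60 (2014).
7. D. Ikegami and P. Schlicht, *Forcing over choiceless models and generic absoluteness*, arXiv:2212.14240.
8. T. Jech, *On hereditarily countable sets*, J. Symbolic Logic 47 (1982).
9. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
10. R. Jensen and J. Steel, *K without the measurable*, J. Symbolic Logic 78 (2013), 708–734.
11. P. B. Levy, *Broad Infinity and Generation Principles*, arXiv:2101.01698.
12. W. J. Mitchell and E. Schimmerling, *Covering at limit cardinals of K*, J. Math. Logic 24 (2024).
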